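# Beyond reach–avoid: double-obstacle Isaacs systems for every ordinal payoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisac, Chen, Tomlin and Sastry characterized the value of a reach–avoid differential game by a double-obstacle Isaacs equation on the original state space. We extend this to every path-dependent payoff that is monotone and invariant under changes of clock and of scale. The class contains the robustness of every untimed temporal-logic formula, with arbitrary nesting. The value is one component of the unique viscosity solution of an explicit system of double-obstacle equations, with no added continuous variable. For formulas the system is finite. We prove a lower bound on the number of unknowns, and an $O(\sqrt h)$ numerical error bound whose constant does not depend on the task.

## 1. Introduction

### Previous results

The main theorem of [1], building on [2–4], concerns the payoff
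$$\min_{\tau\in[t,T]}\max\Big\{l(X(\tau),\tau),\ \max_{s\in[t,\tau]}g(X(s),s)\Big\}$$
with Lipschitz $l,g$. It states that the upper or lower value is the unique viscosity solution of
$$\max\{\min\{\partial_tV+H,\ l-V\},\ g-V\}=0,\qquad V(\cdot,T)=\max\{l,g\}(\cdot,T).\tag{RA}$$
The payoff depends on the whole path, yet the equation needs no extra state variable.

Later work treats richer tasks by decomposing them into basic ones. Temporal logic was connected with reachability in [5], and exact one-player decompositions were developed in [6, 7]. For continuous-time games, the strongest results I know are from 2026:

- [8] decomposes the reach-always-avoid and reach-reach values in the presence of an adversary.
- [9] introduces a generalized reach–avoid task and applies it to a timed specification and to dynamics piecewise continuous in time.
- [10] develops exact decomposition for two-player games further.

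I have seen only excerpts of [7–10], and my comparison with them rests on those excerpts.

General path-dependent payoffs can be treated by equations on an infinite-dimensional path space [11]. Products with automata are used when the specification is a Boolean constraint [12].

### What is new

1. **All ordinal payoffs (Theorem 1).** We characterize the two-player value for an axiomatically defined class of payoffs, with no restriction to a logical fragment. Equation (RA) is a case with one unknown.
2. **Uniqueness despite cycles (Theorem 1).** The equations can be coupled cyclically, with no switching costs. The no-free-loop condition used for interconnected obstacles [13] therefore fails. We prove comparison without it, even for infinite systems. The predicates need only be continuous, the dynamics need only be measurable in time, and no growth condition is imposed on solutions.
3. **The number of unknowns (Theorem 2).** Our system is finite whenever any finite description exists, in a sense defined below. With $m$ predicates, its size is optimal up to a factor $2^m$ and one extra equation. For formulas, doubly exponential size is sufficient and sometimes necessary.
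4. **An error bound (Theorem 3).** The first-order algorithm of [1] extends to these systems with error $C\sqrt h$, where $C$ is independent of the task.

To my knowledge these results are new. The proofs borrow threshold decomposition of monotone operators [14], residuals of languages [15], dynamic programming [16], time-measurable viscosity solutions [17, 18], and the error analysis of [19].

## 2. Setting and results

### The game

Let $\mathcal A,\mathcal B$ be nonempty compact subsets of Euclidean spaces. The dynamics are $\dot X=f(X,a,b,s)$, $X(t)=x\in\mathbb R^n$. We assume that $f$ is measurable in time, continuous in $(a,b)$, bounded by $L>0$, and $L$-Lipschitz in the state. Continuity in $(a,b)$ ensures that the extrema in the Hamiltonians of [1] exist.

Fix one of the two conventions
$$\operatorname{val}_{x,t}=\sup_\beta\inf_{a(\cdot)},\qquad H(x,\xi,t)=\min_a\max_b f\cdot\xi,$$
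$$\operatorname{val}_{x,t}=\inf_\alpha\sup_{b(\cdot)},\qquad H(x,\xi,t)=\max_b\min_a f\cdot\xi.$$
Controls are measurable, and $\alpha,\beta$ are nonanticipative strategies. The operator $\operatorname{val}$ is monotone and commutes with continuous nondecreasing functions. Also,
$$|H(x,\xi,t)-H(y,\xi',t)|\le L|x-y||\xi|+L|\xi-\xi'|.\tag{1}$$

The *predicates* form a continuous map $\ell:\mathbb R^n\times[0,T]\to\mathbb R^m$. On $\mathbb R^m$ we use the maximum norm and the coordinatewise order. A *signal* is a continuous map from a compact interval to $\mathbb R^m$. A play produces the signal $w(s)=\ell(X(s),s)$ on $[t,T]$. Write $w^s=w|_{[s,T]}$.

### Ordinal payoffs

A real functional $J$ on signals is **ordinal** if:

- **(O1)** $w\le w'$ implies $J(w)\le J(w')$.
- **(O2)** $J(w\circ\kappa)=J(w)$ for every continuous nondecreasing surjection $\kappa$ between compact intervals.
- **(O3)** $J(\theta\circ w)=\theta(J(w))$ for every continuous nondecreasing $\theta:\mathbb R\to\mathbb R$, applied coordinatewise.

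The main examples are the robustness functionals of *formulas* [20], with the sign convention that smaller is better. For an atom $P_i$, put $J_{P_i}(w)=w_i(t)$. Conjunction is a maximum and disjunction is a minimum. The temporal operators are
$$J_{\mathsf F\varphi}(w)=\inf_sJ_\varphi(w^s),\qquad J_{\mathsf G\varphi}(w)=\sup_sJ_\varphi(w^s),$$
$$J_{\varphi\mathsf U\varphi'}(w)=\inf_s\max\Big\{J_{\varphi'}(w^s),\ \sup_{r\in[t,s]}J_\varphi(w^r)\Big\},$$
together with release, the dual of $\mathsf U$. Negations are pushed to the atoms by adding the predicates $-\ell_i$.

Reach–avoid is $P_2\mathsf UP_1$. Reach-always-avoid is $\mathsf FP_1\wedge\mathsf GP_2$, and reach-reach is $\mathsf FP_1\wedge\mathsf FP_2$. A terminal cost is $\mathsf{FG}P_i$.

### Specifications

A *letter* is a subset $S$ of $[m]=\{1,\dots,m\}$. A **specification** is a set $q$ of nonempty finite words such that enlarging a letter preserves membership, and repeating a letter does not affect membership.

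The *trivial* specifications are $\bot$, which has no words, and $\top$, which has all words. A specification is nontrivial exactly when it contains the one-letter word $[m]$ but not the one-letter word $\emptyset$.

The *residual* of $q$ by a word $W$ is the specification $qW=\{W'\text{ nonempty}:WW'\in q\}$. The definitions give
$$qSS=qS,\qquad p\supseteq q,\ S\supseteq S'\ \Longrightarrow\ pS\supseteq qS'.\tag{2}$$

A **state set** is a set $Q$ of nontrivial specifications with $qS\in Q\cup\{\bot,\top\}$ for all $q\in Q$ and all $S$. For example, a nontrivial $q$ and its nontrivial residuals form a state set $Q(q)$. Vectors $v\in\mathbb R^Q$ are always extended by $v_\bot=+\infty$ and $v_\top=-\infty$.

With $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$, define for $z\in\mathbb R^m$
$$\sigma_c(z)=\{i:z_i\le c\},\qquad \operatorname{in}_S(z)=\max_{i\in S}z_i,\qquad \operatorname{out}_S(z)=\min_{i\notin S}z_i.$$
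Thus $\sigma_c(z)\supseteq S$ iff $c\ge\operatorname{in}_S(z)$, and $\sigma_c(z)\subseteq S$ iff $c<\operatorname{out}_S(z)$.

The *level-$c$ word* of a sequence $z^0,\dots,z^N$ is $\sigma_c(z^0)\cdots\sigma_c(z^N)$. Put
$$\rho_q(z^0,\dots,z^N)=\inf\{c:\text{the level-}c\text{ word lies in }q\},\qquad J_q(w)=\lim_\pi\rho_q(w|_\pi).$$
Here $w|_\pi$ lists the samples of $w$ along a partition $\pi$, including its endpoints, and the mesh tends to zero. Section 3 shows that the limit exists.

### The system

Define upper and lower obstacles by
$$A_q(z,v)=\min_{S:\ qS\not\subseteq q}\ \max\Big\{\operatorname{in}_S(z),\ \max_{S'\supseteq S}v_{qS'}\Big\},$$
$$B_q(z,v)=\max_{S:\ qS\not\supseteq q}\ \min\Big\{\operatorname{out}_S(z),\ \min_{S'\subseteq S}v_{qS'}\Big\}.$$
Always $B_q\le A_q$, because $A_q<c<B_q$ would give both $v_{q\sigma_c(z)}<c$ and $v_{q\sigma_c(z)}>c$.

The system, indexed by $q\in Q$, is
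$$\max\Big\{\min\big\{\partial_tV_q+H(x,D_xV_q,t),\ A_q(\ell,V)-V_q\big\},\ B_q(\ell,V)-V_q\Big\}=0,\tag{S}$$
with terminal condition $V_q(x,T)=\rho_q(\ell(x,T))$.

Although [1] allows measurable time dependence, its pointwise viscosity test needs continuity: changing $f$ at one instant can change $H$ but cannot change the value. We use a test of the type introduced in [17, 18].

A function $u$ satisfies **(Sub)** at $(x,t)$ if the following holds. Whenever $\psi\in C^1$, $K$ is an absolutely continuous function of time, and $u-\psi-K$ has a local maximum at $(x,t)$,
$$\operatorname*{ess\,lim\,sup}_{r\to t}\big[\partial_t\psi(x,t)+K'(r)+H(x,D_x\psi(x,t),r)\big]\ge0.$$
Condition **(Super)** uses local minima and $\operatorname{ess\,lim\,inf}\le0$.

We consider families $(u_q)_{q\in Q}$ that are equicontinuous on compact subsets of $\mathbb R^n\times[0,T]$. For finite $Q$, this just means continuous. With the following conditions imposed on $\mathbb R^n\times(0,T)$, such a family is:

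- a *subsolution* if $u_q\le A_q(\ell,u)$, and $u_q$ satisfies (Sub) wherever $u_q>B_q(\ell,u)$;
- a *supersolution* if $u_q\ge B_q(\ell,u)$, and $u_q$ satisfies (Super) wherever $u_q<A_q(\ell,u)$.

A *solution* is both. Since $B_q\le A_q$, this is the usual viscosity reading of (S). If $H$ is continuous, our comparison proof uses only $K\in C^1$, so the results also hold for classical viscosity solutions.

### Main theorem

**Theorem 1.**

**(a)** A functional $J$ is ordinal if and only if $J=J_q$ for some nontrivial specification $q$. There is a canonical choice $q_J$. Every formula defines an ordinal functional.

**(b)** For every state set $Q$, the values $V_q(x,t)=\operatorname{val}_{x,t}J_q(w)$ form the unique solution of (S) with the stated terminal condition.

**(c)** If $u$ is a subsolution, $v$ is a supersolution, and $u_q\le\rho_q(\ell)\le v_q$ at time $T$ for all $q$, then $u_q\le v_q$ everywhere for all $q$.

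**Example 1 (reach–avoid).** Take $\ell=(l,g)$. Let $q$ consist of the words in which some letter is $\{1,2\}$ and all earlier letters contain $2$. Then $Q(q)=\{q\}$, $A_q=\max\{l,g\}$ and $B_q=g$. By distributivity of min and max, (S) is exactly (RA).

**Example 2 (every request is answered).** The formula $\mathsf G(P_1\vee\mathsf FP_2)$ has an idle state $0$ and a pending state $1$. Its value is $V_0$, where
$$\max\{\partial_tV_0+H(x,D_xV_0,t),\ \min(\ell_1,\ell_2,V_1)-V_0\}=0,$$
$$\min\{\partial_tV_1+H(x,D_xV_1,t),\ \max(\ell_2,V_0)-V_1\}=0.$$
At time $T$, $V_0=\min(\ell_1,\ell_2)$ and $V_1=\ell_2$. Each unknown enters the other's obstacle.

### The number of unknowns

An **$N$-dimensional description** of $J$ assigns a vector $Y(f,\ell)\in\mathbb R^N$ to every game on a time interval $[1,T]$, subject to two conditions:

- **(D1)** For fixed dynamics, $Y$ is continuous in $\ell$ for uniform convergence.
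- **(D2)** For games on $[0,T]$ with $f=0$ on $[0,1]$, the value $\operatorname{val}_{0,0}J(w)$ is determined by the signal $\ell(0,\cdot)|_{[0,1]}$ and the vector $Y$ of the game restricted to $[1,T]$.

This models any well-posed backward system with $N$ unknowns on the original state space in which different points $x$ decouple when $f=0$. For such a system, $Y$ is the vector of unknowns at $(x,t)=(0,1)$. Let $N(J)\le\infty$ be the least dimension of a description.

**Theorem 2.**

**(a)** If $J=J_q$, then $N(J)\le|Q(q)|$. Conversely, $|Q(q_J)|\le1+2^mN(J)$ for every ordinal $J$.

**(b)** A formula with $k$ subformulas has a state set of size at most $2^{2^k}$.

**(c)** For each $k\ge2$, some formula with $5k$ subformulas has $N(J)\ge2^{\binom{k}{\lfloor k/2\rfloor}}$.

### The algorithm

Use the grid $h\mathbb Z^n$, with $h\le1$, and a time step $\tau\le h/(nL)$ dividing $T$. Let $D^h$ be the centered difference gradient. The Lax–Friedrichs step is
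$$G_tU(x)=U(x)+\tau H(x,D^hU(x),t)+\frac{L\tau}{2h}\sum_{j=1}^n\big[U(x+h\mathbf e_j)-2U(x)+U(x-h\mathbf e_j)\big].$$
Put $(\Phi_zv)_q=\min_S\max\{\operatorname{in}_S(z),v_{qS}\}$. Applying $G_t$ to each component, define
$$U_q(x,T)=\rho_q(\ell(x,T)),\qquad U(x,t)=\Phi_{\ell(x,t)}\big([G_tU(\cdot,t+\tau)](x)\big).$$
In Example 1, $\Phi_\ell v=\max\{g,\min\{l,v\}\}$, which is the update of [1].

**Theorem 3.** Suppose also that $f$ is $L$-Lipschitz in time, $\ell$ is $L$-Lipschitz, and $Q$ is finite. Then $|U_q-V_q|\le C\sqrt h$ at every grid point, where $C$ depends only on $n,L,T$.

## 3. Payoffs and specifications

Let $q$ be nontrivial. The inequality $\rho_q\le c$ holds exactly when the level-$c$ word lies in $q$. Hence $\rho_q$ is unchanged by repeating an entry, and
$$\rho_q(z^0,\dots,z^N)=\min_{S_0\cdots S_N\in q}\ \max_j\operatorname{in}_{S_j}(z^j).$$
This is a minimum of maxima of coordinates. It is therefore monotone, $1$-Lipschitz, and commutes with nondecreasing functions.

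Suppose $w$ oscillates by at most $\varepsilon$ on each cell of $\pi$, and $\pi'$ refines $\pi$. Replace each new sample by the preceding old one. This shows that $|\rho_q(w|_{\pi'})-\rho_q(w|_\pi)|\le\varepsilon$. Thus $J_q(w)$ exists and lies within $\varepsilon$ of $\rho_q(w|_\pi)$.

Properties (O1) and (O3) pass to the limit. Property (O2) holds because $\kappa$ sends fine partitions to fine partitions with repetitions. So $J_q$ is ordinal.

For any word $W=S_0\cdots S_k$ and nonempty sequence $Z$, we have
$$\min\Big\{\min_j\operatorname{out}_{S_j}(z^j),\,\rho_{qW}(Z)\Big\}\le\rho_q(z^0,\dots,z^k,Z)\le\max\Big\{\max_j\operatorname{in}_{S_j}(z^j),\,\rho_{qW}(Z)\Big\}.\tag{3}$$
Indeed, at levels $c\ge\max_j\operatorname{in}_{S_j}(z^j)$, the word of $z^0,\dots,z^k$ contains $W$ letter by letter. At levels $c<\min_j\operatorname{out}_{S_j}(z^j)$, it is contained in $W$ letter by letter.

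### The canonical specification

Let $\langle z^0,\dots,z^N\rangle$ be the polygonal signal through
$$z^0,\ \min(z^0,z^1),\ z^1,\ \min(z^1,z^2),\ \dots,\ z^N.$$
Let $e_S\in\{0,1\}^m$ vanish exactly on $S$, and write $\langle S_0\cdots S_N\rangle=\langle e_{S_0},\dots,e_{S_N}\rangle$. For ordinal $J$, define
$$q_J=\{W:J\langle W\rangle=0\}.$$

**Lemma 1.** The set $q_J$ is a nontrivial specification. Moreover, $\rho_{q_J}(Z)=J\langle Z\rangle$ for every sequence $Z$, and $J=J_{q_J}$.

*Proof.* By (O1) and (O2), $J\langle Z\rangle$ is monotone in $Z$ and unchanged by repetitions. By (O3), $J=c$ on a signal whose coordinates all equal $c$. These facts prove the first assertion.

The signals $\theta\circ\langle Z\rangle$ and $\langle\theta Z\rangle$ have the same vertices. On each edge, all coordinates move monotonically in the same direction. Let one signal traverse the edge while the other waits, and then let the other catch up. By choosing which goes first on each edge, we can make either signal lie below the other throughout. Hence (O1)–(O3) give
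$$J\langle\theta Z\rangle=\theta(J\langle Z\rangle).$$

Given $c$, choose $\varepsilon>0$ so that $(c,c+\varepsilon)$ contains neither $J\langle Z\rangle$ nor any coordinate of $Z$. Take $\theta=0$ on $(-\infty,c]$ and $\theta=1$ on $[c+\varepsilon,\infty)$. The last identity says that $J\langle Z\rangle\le c$ iff the level-$c$ word lies in $q_J$. This proves the second assertion.

Finally, (O1) and (O3) make $J$ $1$-Lipschitz in the uniform norm. With the natural parametrization, $\langle w|_\pi\rangle\to w$ uniformly. Thus $J=J_{q_J}$. ∎

### Formulas

The recursion defining $J_\varphi$ makes sense for all bounded functions $w$, and is $1$-Lipschitz in the uniform norm.

Suppose $w$ takes constant values $z^0,\dots,z^N$ on consecutive intervals, possibly single points. By induction on the formula, each $s\mapsto J_\varphi(w^s)$ is constant on these intervals. Its values obey the same recursion with times replaced by indices. This discrete recursion is monotone, ignores repetitions, and commutes with thresholding. It therefore equals $\rho_{q_\varphi}$, where $q_\varphi$ is the nontrivial specification of words satisfying $\varphi$.

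Uniform approximation by step functions now gives $J_\varphi=J_{q_\varphi}$. This completes the proof of **Theorem 1(a)**.

The truth values of the $k$ subformulas on a word $SW$ are determined by $S$ and their truth values on $W$. So membership of $W$ in any residual of $q_\varphi$ is a Boolean function of those $k$ truth values. There are $2^{2^k}$ such functions, which proves **Theorem 2(b)**.

## 4. The values solve the system

The terminal condition is immediate. Also, $V$ is *ordered*: $p\supseteq q$ implies $V_p\le V_q$.

**Step 1: a dynamic programming identity.** For $t\le s\le T$,
$$\operatorname{val}_{x,t}J_q(w^s)=\operatorname{val}_{x,t}V_q(X(s),s).\tag{4}$$
We give the standard argument [16] for the upper value.

For "$\ge$", follow any strategy on $[t,s]$ by an $\varepsilon$-optimal strategy from $(X(s),s)$. The concatenation is nonanticipative.

For "$\le$", fix $\beta$. Choose $a_1$ on $[t,s]$ so that $V_q(X(s),s)$ is at most the right side of (4) plus $\varepsilon$. The map $a_2\mapsto\beta[a_1a_2]|_{[s,T]}$ is a nonanticipative strategy. So some $a_2$ gives $J_q(w^s)\le V_q(X(s),s)+\varepsilon$.

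Exchanging the players proves (4) for the lower value.

**Step 2: equicontinuity.** Each $J_q$ is $1$-Lipschitz, and trajectories with the same controls stay within $e^{LT}|x-y|$ of each other. This gives a local modulus of continuity in $x$ that is independent of $q$.

Comparing $w$ with the signal frozen at $w(s)$ on $[t,s]$ gives
$$|J_q(w)-J_q(w^s)|\le\operatorname{osc}_{[t,s]}w.$$
Together with (4) and $|X(s)-x|\le L(s-t)$, this gives a common local modulus in time. If $\ell$ is $L$-Lipschitz, the same estimates give a Lipschitz constant depending only on $L,T$.

**Step 3: the obstacles.** Let $z=\ell(x,t)$. Apply (3) with the one-entry prefix $z$ and $Z=w|_\pi$. This prefix merely repeats the first sample. Taking limits and values gives, at $(x,t)$,
$$\min\{\operatorname{out}_S(z),V_{qS}\}\le V_q\le\max\{\operatorname{in}_S(z),V_{qS}\}\quad\text{for all }S.\tag{5}$$
In particular, $B_q\le V_q\le A_q$.

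**Step 4: inactive obstacles.** Let $t<T$. We claim that, for all $s>t$ close to $t$,
$$V_q<A_q\text{ at }(x,t)\ \Longrightarrow\ V_q(x,t)\ge\operatorname{val}_{x,t}V_q(X(s),s),\tag{6}$$
$$V_q>B_q\text{ at }(x,t)\ \Longrightarrow\ V_q(x,t)\le\operatorname{val}_{x,t}V_q(X(s),s).\tag{7}$$

In either case, choose $c$ strictly between $V_q$ and the obstacle, and different from every $z_i$. Put $S=\sigma_c(z)$. For $s$ close to $t$, every play satisfies $\sigma_c(w(r))=S$ on $[t,s]$.

For (6), we have $V_q<c<\operatorname{out}_S(z)$, so (5) gives $V_{qS}<c$. By ordering, $V_{qS'}<c$ for all $S'\supseteq S$. Since $\operatorname{in}_S(z)<c<A_q$, the letter $S$ cannot occur in the minimum defining $A_q$. Thus $qS\subseteq q$.

Consequently, deleting initial letters contained in $S$ preserves membership in $q$. At every level at most $c$, all letters sampled on $[t,s]$ are contained in $S$. Therefore
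$$J_q(w)\ge\min\{c,J_q(w^s)\}.$$
Taking values, and using (4) and $V_q<c$, proves (6).

For (7), we have $\operatorname{in}_S(z)<c<V_q$. Inequality (5) and ordering give $V_{qS'}>c$ for all $S'\subseteq S$. Since $B_q<c<\operatorname{out}_S(z)$, we get $qS\supseteq q$. Prefixing letters that contain $S$ therefore preserves membership in $q$. Hence $J_q(w)\le\max\{c,J_q(w^s)\}$, and (7) follows.

**Step 5: the viscosity inequalities.** Fix $\xi$ and put $F(a,b,r)=f(x,a,b,r)\cdot\xi$. Then
$$\operatorname{val}\int_t^sF(a(r),b(r),r)\,dr=\int_t^sH(x,\xi,r)\,dr.$$
For the upper value, fix dense sequences in $\mathcal A$ and $\mathcal B$. At time $r$, the minimizer can choose the first $a$ with $\max_bF<H+\varepsilon$. The maximizer can answer any $a(r)$ with the first $b$ for which $F>H-\varepsilon$. These choices are measurable, and the second is nonanticipative. The lower value is symmetric.

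For a test function $\Psi=\psi+K$, take $\xi=D_x\psi(x,t)$. Taylor's formula, which is uniform over plays, gives
$$\operatorname{val}_{x,t}\Psi(X(s),s)-\Psi(x,t)=\int_t^s\big[\partial_t\psi(x,t)+K'(r)+H(x,\xi,r)\big]dr+o(s-t).$$
If $V_q-\Psi$ has a local maximum at $(x,t)$ and the conclusion of (7) holds, the left side is nonnegative. This proves (Sub). Likewise, (6) gives (Super).

Thus $V$ solves (S). Only times $s\ge t$ were used, so these inequalities also hold at $t=0$ for one-sided extrema.

## 5. Comparison

The key step replaces the system locally by two scalar inequalities without obstacles. The identity $qSS=qS$ takes the place of a no-free-loop condition.

**Lemma 2 (removing the obstacles).** Let $u$ be a subsolution and $v$ a supersolution. Let $p\supseteq q$ belong to $Q$. Suppose that, for some letter $S$,
$$\operatorname{in}_S(\ell)<u_p,\qquad v_q<\operatorname{out}_S(\ell)$$
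throughout an open set $O\subseteq\mathbb R^n\times(0,T)$. Then there are finite nonempty $E,E'\subseteq Q$ such that:

1. every member of $E$ contains every member of $E'$;
2. $\tilde u=\max_{r\in E}u_r$ satisfies $\tilde u\ge u_p$ and (Sub) throughout $O$;
3. $\tilde v=\min_{r\in E'}v_r$ satisfies $\tilde v\le v_q$ and (Super) throughout $O$.

*Proof.* Temporarily allow trivial specifications. Define
$$E_0=\begin{cases}\{p\}&\text{if }pS\subseteq p,\\ \{pS':S'\supseteq S\}&\text{otherwise,}\end{cases}\qquad
E_0'=\begin{cases}\{q\}&\text{if }qS\supseteq q,\\ \{qS':S'\subseteq S\}&\text{otherwise.}\end{cases}$$
Let $E=E_0\cup E_0S$ and $E'=E_0'\cup E_0'S$. By (2), both sets are closed under $r\mapsto rS$. Every member of $E$ contains $pS$, and every member of $E'$ is contained in $qS\subseteq pS$. This proves assertion 1.

If $pS\subseteq p$, then $\tilde u\ge u_p$ trivially. Otherwise it follows from
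$$\operatorname{in}_S(\ell)<u_p\le A_p(\ell,u)\le\max\{\operatorname{in}_S(\ell),\tilde u\}.$$
Similarly, $v_q\ge B_q(\ell,v)$ gives $\tilde v\le v_q$.

If $\bot\in E$, then $E'=\{\bot\}$ and $\tilde v=+\infty$, a contradiction. Likewise $\top\notin E'$. Thus $\tilde u,\tilde v$ are finite, and trivial specifications never attain them.

Fix a point of $O$, and choose $r\in E$ with $u_r=\tilde u=:c$ there. We claim that $r$ can be chosen with $B_r(\ell,u)<c$. Since $\operatorname{in}_S(\ell)<c$,
$$\operatorname{out}_{S_1}(\ell)\ge c\ \Longrightarrow\ S_1\supseteq S.\tag{8}$$
Suppose $B_r\ge c$. By (8) and the definition of $B_r$, we have $u_{rS}\ge c$. Since $r'=rS\in E$, it follows that $u_{r'}=c$. Every $S_1$ as in (8) satisfies $r'S_1\supseteq r'S=r'$, so it is excluded from the maximum defining $B_{r'}$. Hence $B_{r'}<c$, proving the claim.

A test function touching $\tilde u$ from above at this point also touches the chosen component from above. That component lies above its lower obstacle, so (Sub) holds.

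For $\tilde v$, choose $r\in E'$ with $v_r=\tilde v=:c$. Now $\operatorname{in}_{S_1}(\ell)\le c$ implies $S_1\subseteq S$. If $A_r(\ell,v)\le c$, the same reasoning gives $v_{rS}=c<A_{rS}(\ell,v)$. Thus (Super) holds. Finally, discard the trivial specifications from $E$ and $E'$. ∎

The next lemma is the standard device for measurable time dependence.

**Lemma 3.** Let $0<t_0<T$. Suppose continuous functions $u$ and $v$ satisfy (Sub) near $(x_0,t_0)$ and (Super) near $(y_0,t_0)$, respectively. Let $\Gamma\in C^1$, and suppose $u(x,t)-v(y,t)-\Gamma(x,y,t)$ has a local maximum at $(x_0,y_0,t_0)$. Then, with derivatives evaluated at that point,
$$\partial_t\Gamma+\Lambda\ge0,\qquad\text{where }\Lambda=\operatorname*{ess\,sup}_r\big[H(x_0,D_x\Gamma,r)-H(y_0,-D_y\Gamma,r)\big].$$

*Proof.* Add a quadratic to $\Gamma$ to make the maximum strict. Put $\xi=D_x\Gamma(x_0,y_0,t_0)$ and $K(t)=-\int_0^tH(x_0,\xi,r)\,dr$. On a small closed neighborhood, maximize
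$$u(x,t)-v(y,s)-\Gamma(x,y,t)-K(t)+K(s)-\frac{(t-s)^2}{2\mu}.$$
As $\mu\downarrow0$, the maximizers converge to $(x_0,y_0,t_0,t_0)$. Let $d_\mu$ be the value of $(t-s)/\mu$ at a maximizer. Estimate (1) is uniform in time. Hence (Sub) gives $\partial_t\Gamma+d_\mu\ge-o(1)$, and (Super) gives $d_\mu\le\Lambda+o(1)$. Combine these and let $\mu\downarrow0$. ∎

**Proof of Theorem 1(c).** Suppose the conclusion fails. By continuity, some component satisfies $u_{q_*}-v_{q_*}=6\gamma>0$ at a point $(x_*,t_*)$ with $0<t_*<T$.

Put $\nu(x)=\sqrt{1+|x|^2}$, $R=\nu(x_*)$ and $D=\{\nu\le R+1+LT\}$. Let $\omega$ be a common modulus of continuity for $\ell,u,v$ on $D\times[0,T]$. If $p\supseteq q$, then $\rho_p\le\rho_q$. The terminal inequalities therefore give a constant $C$ with
$$u_p(x,t)-v_q(y,t)\le2\omega(T-t)+\omega(|x-y|)\le C\qquad(x,y\in D).\tag{9}$$

Choose a nondecreasing $\chi\in C^1$ that vanishes on $(-\infty,R]$ and has $\chi(R+1)\ge C$. Set
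$$\Gamma=\frac{e^{-2Lt}|x-y|^2}{2\varepsilon}+\chi(\nu(x)-Lt)+\chi(\nu(y)-Lt)+\frac{\gamma t_*}{t}.$$
By (1) and $|D\nu|\le1$, for every $r$,
$$\partial_t\Gamma+H(x,D_x\Gamma,r)-H(y,-D_y\Gamma,r)\le-\gamma t_*/T^2.\tag{10}$$

Let $M$ be the supremum of $u_p(x,t)-v_q(y,t)-\Gamma$ over all pairs $p\supseteq q$ in $Q$ and all $(x,y,t)\in D^2\times(0,T]$. Then $5\gamma\le M\le C$.

At any tuple where this expression is at least $4\gamma$, we have $\Gamma\le C-4\gamma$. Thus $|x-y|=O(\sqrt\varepsilon)$. Also, $x$ stays away from $\partial D$ and $t$ stays away from $0$, uniformly in $\varepsilon$. For small $\varepsilon$, (9) keeps $t$ uniformly away from $T$.

We may therefore fix $\delta>0$ with $\omega(3\delta)<\gamma$, and then fix $\varepsilon$, so that every such tuple has two properties: $|x-y|<\delta$, and the ball of radius $2\delta$ about $(x,t)$ lies in $D\times(0,T)$.

Take $0<\kappa<\min\{\delta,\sqrt\gamma\}$. Choose a tuple $(p,q,\bar x,\bar y,\bar t)$ with value at least $M-\kappa^2$. Let $c$ be the midpoint of $u_p(\bar x,\bar t)$ and $v_q(\bar y,\bar t)$, and put $S=\sigma_c(\ell(\bar x,\bar t))$. On the open ball $O$ of radius $2\delta$ about $(\bar x,\bar t)$,
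$$\operatorname{in}_S(\ell)<c+\gamma<u_p,\qquad v_q<c-\gamma<\operatorname{out}_S(\ell).$$

Apply Lemma 2, and write $\zeta=(x,y,t)$. On the ball $|\zeta-\bar\zeta|\le\delta$, the function $\tilde u(x,t)-\tilde v(y,t)-\Gamma$ is at most $M$, by assertion 1 of that lemma. At $\bar\zeta$ it is at least $M-\kappa^2$. After subtracting $|\zeta-\bar\zeta|^2$, it therefore has an interior maximum within distance $\kappa$ of $\bar\zeta$.

Lemma 3, (1) and (10) now give
$$0\le-\gamma t_*/T^2+(2+4L)\kappa.$$
This is false for small $\kappa$. ∎

Together with Section 4, this also proves **Theorem 1(b)**.

## 6. The number of unknowns

### The upper bound in Theorem 2(a)

Take $Y=(V_r(0,1))_{r\in Q(q)}$. It is $1$-Lipschitz in $\ell$, so (D1) holds.

For (D2), sample $\ell(0,\cdot)|_{[0,1]}$ with oscillation at most $\varepsilon$ per cell. Let $W$ be the level-$c$ word of these samples. By (3) and (4),
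$$\min\{c,V_{qW}(0,1)\}-\varepsilon\le V_q(0,0)\le\max\{c,V_{qW}(0,1)\}+\varepsilon.$$
Consider two games with the same initial signal and the same $Y$. For every $c$, their values are either both at most $c+\varepsilon$ or both at least $c-\varepsilon$. So the values differ by at most $2\varepsilon$. Since $\varepsilon$ is arbitrary, (D2) holds.

### The lower bound in Theorem 2(a)

Fix a letter $S$ and distinct nontrivial residuals $q_i=q_JW_i$, $1\le i\le d$, where each $W_i$ ends in $S$. We show that every description has $N\ge d$. Summing over the $2^m$ letters, and counting $q_J$ itself, then proves the claim.

By (2), $q_iS=q_i$. Let $w$ be a signal with values in $[0,1]^m$ that starts at $e_S$. Apply (3) to the prefix formed by the vectors $e_{S'}$, with $S'$ running through $W_i$. Lemma 1 and passage to the limit give
$$J(\langle W_i\rangle\text{ followed by }w)=J_{q_i}(w).\tag{11}$$
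In particular, $J_{q_i}\langle SW\rangle$ is $0$ if $W\in q_i$, and $1$ otherwise.

Number the residuals so that $q_k\not\supseteq q_j$ whenever $k>j$. For $1\le j,k\le d$, choose $W_{jk}\in q_j$, with $W_{jk}\notin q_k$ if $k>j$. Fix parameters
$$0<c_1<\dots<c_d<1.$$
Define $w_{jk}$ on $[3,4]$ as follows. During the first half it moves linearly from $e_S$ to $\max(e_S,c_j)$. During the second half it follows $\max(\langle SW_{jk}\rangle,c_j)$.

At a level below $c_j$, a sampled word of $w_{jk}$ consists of copies of $S$ followed by at least one $\emptyset$. It is not in $q_i$, because $q_iS=q_i\ne\top$. Thus $J_{q_i}(w_{jk})\ge c_j$. Applying (O3) with $\theta=\max(\cdot,c_j)$, and then (O2), gives
$$J_{q_i}(w_{jk})=\begin{cases}c_j&\text{if }W_{jk}\in q_i,\\1&\text{otherwise.}\end{cases}$$
Consequently,
$$\min_j\max_kJ_{q_i}(w_{jk})=c_i.\tag{12}$$
Indeed, row $i$ has maximum $c_i$. Each row $j<i$ has the entry $1$ in column $i$. Each row $j>i$ has all entries at least $c_j>c_i$.

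We now realize (12) as a game in $\mathbb R^2$ with $T=4$. Let $\lambda\ge0$ be smooth, supported in $[0,1]$, with integral $1$. Set
$$f=(a\lambda(t-1),\ b\lambda(t-2)),\qquad a,b\in[1,d].$$
Starting from the origin, the minimizer first selects $x_1\in[1,d]$. The maximizer then selects $x_2\in[1,d]$.

Put $\ell=e_S$ on $[1,3]$. On $[3,4]$, put $\ell((j,k),\cdot)=w_{jk}$ and extend in three steps:

1. For integer $x_1$, interpolate piecewise linearly in $x_2$, using at each half-integer the minimum of the two neighboring signals.
2. Interpolate in $x_1$ in the same way, using maxima.
3. Extend outside $[1,d]^2$ by nearest-point projection.

By (O1), neither player gains from a noninteger choice. The game on $[1,4]$ depends continuously on $(c_1,\dots,c_d)$ and does not depend on $i$.

If we put $\ell(x,\cdot)=\langle W_i\rangle$ on $[0,1]$, then (11) and (12) show that the value at $(0,0)$ is $c_i$. By (D2), $Y$ determines every $c_i$. By (D1), we obtain a continuous injection from a nonempty open subset of $\mathbb R^d$ into $\mathbb R^N$. Invariance of domain gives $N\ge d$. ∎

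### Proof of Theorem 2(c)

We use a formula known from lower bounds for deterministic automata [21]:
$$\varphi=\mathsf F\bigwedge_{i=1}^k(P_i\vee\mathsf FP_{k+i}).$$
Let $J=J_\varphi$. Suppose that any two consecutive letters of a word $W$ are comparable by inclusion. At each level in $[0,1)$, samples of $\langle W\rangle$ that include its vertices spell $W$ with repetitions. For such words, $W\in q_J$ iff $W\in q_\varphi$.

For a family $\mathcal F=\{I_1,\dots,I_s\}$ of $\lfloor k/2\rfloor$-element subsets of $[k]$, put
$$W_{\mathcal F}=\emptyset\, I_1\,\emptyset\cdots I_s\,\emptyset.$$
For $I\subseteq[k]$ of the same size, append the letter $\{k+i:i\in[k]\setminus I\}$. The resulting word satisfies $\varphi$ iff some $I_j$ contains $I$, that is, iff $I\in\mathcal F$.

So the residuals $q_JW_{\mathcal F}$ are distinct. Each contains the one-letter word $[2k]$ and omits the one-letter word $\emptyset$, so each is nontrivial. All the words $W_{\mathcal F}$ end in the same letter. The bound $N\ge d$ therefore applies with $d=2^{\binom{k}{\lfloor k/2\rfloor}}$. ∎

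## 7. Proof of Theorem 3

Throughout, constants depend only on $n,L,T$. The restriction on $\tau$ makes $G_t$ monotone. It commutes with adding constants, so it is nonexpansive in the uniform norm.

**Properties of $\Phi$.** If $v$ is ordered, then so is $v'=\Phi_zv$, and
$$v'_q\le c\iff v_{q\sigma_c(z)}\le c.\tag{13}$$
It follows that
$$\min\{\operatorname{out}_S(z),v_{qS}\}\le v'_q\le\max\{\operatorname{in}_S(z),v_{qS}\}.\tag{14}$$
The vector $v'$ also satisfies (5). To see this, use (13) and note from (2) that $qS\sigma\subseteq q\sigma$ when $S\subseteq\sigma$, with the reverse inclusion when $S\supseteq\sigma$. By induction, $U(x,t)$ is ordered and satisfies (5) for $t<T$.

**A terminal estimate.** The function $g=U(\cdot,T)$ is $L$-Lipschitz, so $|G_tg-g|\le C\tau$. By (13) and invariance under repetition, $\Phi_{\ell(x,T)}g(x)=g(x)$. Also, $\Phi$ is jointly $1$-Lipschitz in $(z,v)$ for the maximum norm. Thus $e(t)=\sup_{q,x}|U_q(x,t)-g_q(x)|$ satisfies
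$$e(t)\le\max\{L(T-t),\ e(t+\tau)+C\tau\}.$$
Hence
$$e(t)\le C(T-t).\tag{15}$$
Since $V$ is Lipschitz, $U-V$ is bounded.

**Doubling the variables.** Put $\varepsilon=\sqrt h$, and take $0<\mu\le\varepsilon$ and $\eta>0$. Maximize
$$U_q(x,t)-V_q(y,s)-\frac{|x-y|^2+(t-s)^2}{2\varepsilon}-\eta(T-t)-\mu\nu(y)\tag{16}$$
over $q\in Q$, grid points $(x,t)$, and $(y,s)\in\mathbb R^n\times[0,T]$. The maximum is attained.

At a maximizer, the Lipschitz bound on $V$ gives $|x-y|+|t-s|\le C\varepsilon$. So $z=\ell(x,t)$ and $z'=\ell(y,s)$ satisfy $|z-z'|\le C_1\varepsilon$.

Write $c_+=U_q(x,t)$ and $c_-=V_q(y,s)$. If $t=T$ or $s=T$, then (15) and the Lipschitz bound give $c_+-c_-\le C\varepsilon$.

Suppose instead that $t,s<T$ and $c_+-c_->C_1\varepsilon$. For $S=\sigma_{c_-}(z')$, we have
$$\operatorname{in}_S(z)<c_+,\qquad c_-<\operatorname{out}_S(z').$$
By (5) for $U$ and for $V$, we get $U_{qS}(x,t)\ge c_+$ and $V_{qS}(y,s)\le c_-$. Hence $qS$ is nontrivial, and maximality forces equality in both. Replacing $q$ by $qS$, we may assume that $qS=q$.

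Every $S_1$ with $\operatorname{in}_{S_1}(z')\le c_-$ is contained in $S$, so $qS_1\subseteq q$. Thus $V_q<A_q$ at $(y,s)$. Put $\xi=(x-y)/\varepsilon$ and $d=(t-s)/\varepsilon$. Condition (Super), which is valid also at $s=0$, gives
$$d+H(y,\xi,s)\le L\mu.\tag{17}$$

By (14), $c_+\le[G_tU_q(\cdot,t+\tau)](x)$. Maximality in (16) gives, for every grid point $x'$,
$$U_q(x',t+\tau)\le c_++\frac{|x'-y|^2-|x-y|^2}{2\varepsilon}+\tau d+\frac{\tau^2}{2\varepsilon}-\eta\tau.$$
Apply the monotone operator $G_t$, evaluate at $x$, and divide by $\tau$. This yields
$$\eta\le d+H(x,\xi,t)+\frac{\tau+nLh}{2\varepsilon}.$$
Combining this with (17) and $|\xi|\le C$ gives
$$\eta\le L|\xi|\big(|x-y|+|t-s|\big)+L\mu+Ch/\varepsilon\le C_2\varepsilon,$$
where $C_2$ does not depend on $\eta$.

Choose $\eta=(C_2+1)\varepsilon$ to exclude this case. The maximum in (16) is then at most $C\varepsilon$. Setting $(y,s)=(x,t)$ and letting $\mu\downarrow0$ proves $U_q-V_q\le C\sqrt h$.

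For the reverse bound, replace $U_q-V_q$ by $V_q-U_q$ in (16). Take $c_+=V_q(y,s)$, $c_-=U_q(x,t)$ and $S=\sigma_{c_-}(z)$. The same reduction gives $qS=q$. Now $V_q>B_q$ at $(y,s)$, so (Sub) applies. The left inequality in (14) gives $c_-\ge[G_tU_q(\cdot,t+\tau)](x)$. The remaining computation is the same with signs reversed. ∎

## 8. Scope

**Fixed deadlines are covered.** A formula may also contain clock atoms, equal to $-R$ on a finite union of closed time intervals and to $R$ elsewhere. At each endpoint, insert a pause during which $f=0$ and $\ell$ is frozen. This is allowed because $f$ need only be measurable in time. During the pause, move the clock atoms linearly from their left limits to their values, and then to their right limits. The new predicates are continuous.

Because the intervals are closed, the first movement is nonincreasing and the second is nondecreasing. A sample lying between its two neighbors can be deleted without changing $\rho_q$, by monotonicity and invariance under repetition. The step-function approximation of Section 3 therefore shows that the payoff is unchanged. Theorem 1 applies to the game with pauses.

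**What is not covered.** Sliding windows, such as "answer every request within one second", violate (O2). We make no claim about them or about infinite horizons.
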